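\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[authoryear,round]{natbib}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\vspace{0.4cm}\noindent #1}

\begin{document}
\begin{center}
{\Large Asymptotically optimal estimation of multinomial\\[3pt]
probabilities with a finite quantum memory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

finite-memory estimation, minimax risk, quantization, quantum automaton, weak coupling

\vspace{10pt}

\begin{center}
{\bf Summary}
\end{center}

The probabilities of a $k$-sided die are estimated from an unlimited sequence of rolls
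by a time-invariant machine whose memory is an $S$-dimensional quantum system.
It is proved that the optimal Bayes and minimax mean squared errors are asymptotically
the same as if the probabilities were known and only had to be stored.
Both are of order $S^{-2/(k-1)}$.
For a coin the minimax risk is $(1+\mathrm{o}(1))/(4S^2)$, whereas classical machines with $S$ states have risk of order $1/S$.
For a three-sided die, the quantum machine has a smaller maximum risk than a classical memory of the same size
that is told the true probabilities.

\section{Introduction}

A die with $k\ge2$ faces is rolled repeatedly, and a device with a fixed finite memory has to estimate its probabilities.
The outcomes $x_1,x_2,\ldots$ are independent, and face $x$ has probability $p_x$.
Put $d:=k-1$, fix affinely independent points $v_1,\ldots,v_k\in\RR^d$, and use
\[
\theta:=\sum_{x=1}^k p_xv_x
\]
as the parameter. It ranges over the simplex $\Delta$ with vertices $v_x$, whose volume is written $|\Delta|$.
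For a coin we take $v_1=1$ and $v_2=0$, so that $\Delta=[0,1]$.

A \emph{state} on $\CC^S$ is a positive semidefinite matrix of trace one.
A \emph{channel} is a completely positive trace-preserving map.
A \emph{measurement} $E$ of dimension $S$ is a measure on a bounded subset of $\RR^d$ whose values are
positive semidefinite $S\times S$ matrices and whose total mass is the identity.
Applied to a state $\rho$, it returns an estimate $y$ with distribution $\tr\{\rho E(\dd y)\}$.

A \emph{machine} $\cM$ of dimension $S$ consists of an initial state $\rho_0$, channels $\Phi_1,\ldots,\Phi_k$,
and a measurement $E$, all on $\CC^S$.
It applies $\Phi_x$ whenever face $x$ appears, and it is measured once, after $N$ rolls. It has no clock.
Randomized automata with $S$ states are the special case in which all states and measurement matrices are diagonal.
With
\[
\Phi_\theta:=\sum_{x=1}^k p_x\Phi_x
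\qquad\text{and}\qquad
Q_E(\theta):=\int|y-\theta|^2E(\dd y),
\]
the long-run mean squared error is
\[
R(\theta,\cM):=\limsup_{N\to\infty}\tr\bigl\{Q_E(\theta)\,\Phi_\theta^N(\rho_0)\bigr\}.
\]
The problem is to find the Bayes risk for a prior $\pi$ and the minimax risk,
\[
R_S(\pi):=\inf_{\cM}\int R(\theta,\cM)\,\pi(\dd\theta),
\qquad
R_S^*:=\inf_{\cM}\sup_{\theta\in\Delta}R(\theta,\cM),
\]
where $\cM$ runs over all machines of dimension $S$.

We compare these with the errors of storing a known parameter.
For a classical memory, the Bayes version of that error is the quantization error
\[
D_S(\pi):=\inf_{c_1,\ldots,c_S\in\RR^d}\int\min_j|\theta-c_j|^2\,\pi(\dd\theta).
\]
For a quantum memory read by $E$, someone who knows $\theta$ and prepares the best state incurs the error
\[
f_E(\theta):=\text{the smallest eigenvalue of }Q_E(\theta).
\]
For a bounded set $\Omega\subset\RR^d$, let
\[
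s_n(\Omega):=\inf_{E\text{ of dimension }n}\ \sup_{\theta\in\Omega}f_E(\theta),
\qquad
\kappa_d:=\inf_{n\ge1}n^{2/d}s_n([0,1]^d).
\]
We prove that learning from the rolls costs asymptotically nothing beyond storage. That is, as $S\to\infty$,
\begin{align}
R_S(\pi)=(1+\mathrm{o}(1))\,D_S(\pi)
\label{main-bayes}
\end{align}
for every prior with a density, and
\begin{align}
R_S^*=(1+\mathrm{o}(1))\,s_S(\Delta)=(\kappa_d+\mathrm{o}(1))\,(|\Delta|/S)^{2/d}.
\label{main-minimax}
\end{align}
For a coin, the minimax risk is asymptotic to $1/(4S^2)$, and the Bayes risk for the uniform prior to $1/(12S^2)$.
For $k=3$ we show that $\kappa_2\le1/\pi$. This is less than the constant $2/(3\sqrt3)$ of the best classical memory that is told $\theta$.

The classical theory goes back to \citet{HC70}, who showed that a finite automaton testing two coins
has an error probability bounded away from zero in terms of its size.
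\citet{Sam73} studied estimation of a coin.
\citet{LR86} proved that the minimax risk of randomized automata is of exact order $1/S$,
and \citet{BOS21} attained this order without randomization; \citet{BOS24} survey the field.
Classically, therefore, learning a coin takes the square of the number of states needed to store it.

\citet{AD11} found that the Hellman--Cover bound fails for quantum automata.
By making a tiny rotation at each toss, an automaton of bounded dimension separates two given coins, however close they are.
\citet{KO17} showed that no single automaton separates a fair coin from all biased ones.
To our knowledge the estimation problem for quantum memory has remained unsolved, even as to the order of the risk.

Our construction uses the tiny rotations of Aaronson and Drucker together with three standard devices.
These are the weak coupling limit \citep{Dav74}, the representation of polynomials by affine matrices \citep[cf.][]{Val79},
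and inverse distance weights \citep{She68}.
The new point is that all the possible estimates can share one auxiliary space of dimension $\mathrm{o}(S)$.
A classical automaton that enters a shared set of states forgets where it came from.
A quantum memory that is weakly coupled to a shared space retains this information in its energy.
The Bayes lower bound rests on a theorem of \citet{FW15}.

Section 2 constructs machines whose long-run state is a prescribed function of $\theta$, up to a uniformly small error.
Section 3 matches the resulting risks with lower bounds and proves \eqref{main-bayes} and \eqref{main-minimax}.
Section 4 describes the scope of the results and what remains open.

\section{Uniform approximation of the long-run state}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm, and $\dagger$ for the adjoint.
Let
\[
P_j(\theta)=\sum_{|\alpha|\le r}\theta^\alpha P_{j,\alpha}\qquad(j=1,\ldots,J)
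\]
be polynomials in $\theta\in\RR^d$ whose coefficients are complex $n\times n$ matrices. Put
\[
\Gamma_j:=I+P_j^\dagger P_j,\qquad
\Gamma:=\bigoplus_{j=1}^J\Gamma_j,\qquad
\Lambda:=J+\sum_{j,\alpha}\|P_{j,\alpha}\|,\qquad
m:=2n\binom{r+d}{d}.
\]
The extra dimension $m$ in the next theorem does not depend on the number $J$ of blocks.

\head{Theorem 1.}
There is a constant $C$, depending only on $n$, $r$ and $\Delta$, with the following property.
For every $\delta\in(0,1)$ there are channels $\Phi_1,\ldots,\Phi_k$ on $\CC^{Jn}\oplus\CC^m$ such that
\[
\sup_{\theta\in\Delta}\left\|\Phi_\theta^N(\rho_0)-\frac{\Gamma(\theta)^{-1}}{\tr\Gamma(\theta)^{-1}}\oplus0\right\|_1\le\delta
\]
for every initial state $\rho_0$ and all $N\ge C(\Lambda/\delta)^C$.
\qed

\vspace{0.4cm}

Before proving the theorem we draw two consequences.
The direct sum $E=\bigoplus_jE_j$ of measurements is again a measurement, and
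\begin{align}
f_E(\theta)=\min_jf_{E_j}(\theta).
\label{sum}
\end{align}

\head{Corollary 1.}
Let $E$ be a direct sum of $J$ measurements of dimension $n$, let $q$ be a positive integer, and let $\delta>0$.
There is a machine $\cM$ of dimension $Jn+2n\binom{2q+d}{d}$ such that
\[
R(\theta,\cM)\le(Jn)^{1/(2q)}f_E(\theta)+\delta\qquad\text{for all }\theta\in\Delta.
\]
\qed

\head{Proof.}
For $a>0$, let $\tau_\theta$ be the state proportional to $(Q_E(\theta)+aI)^{-2q}$.
Let $\lambda_1\le\cdots\le\lambda_{Jn}$ be the eigenvalues of $Q_E(\theta)+aI$, so that $\lambda_1=f_E(\theta)+a$.
H\"older's inequality gives
\[
\tr\{Q_E(\theta)\tau_\theta\}
\le\frac{\sum_l\lambda_l^{1-2q}}{\sum_l\lambda_l^{-2q}}
\le(Jn)^{1/(2q)}\Bigl(\sum_l\lambda_l^{-2q}\Bigr)^{-1/(2q)}
\le(Jn)^{1/(2q)}\lambda_1.
\]
Choose $a$ with $(Jn)^{1/(2q)}a\le\delta/2$.

Each $Q_{E_j}$ is a Hermitian matrix polynomial of degree two.
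Take $P_j:=b\,(Q_{E_j}+aI)^q$ with $b>0$, and $r:=2q$.
Then $\Gamma=I+b^2(Q_E+aI)^{2q}$, and $\Gamma^{-1}/\tr\Gamma^{-1}\to\tau_\theta$ uniformly on $\Delta$ as $b\to\infty$.
By Theorem 1, the long-run state can thus be brought uniformly as close to $\tau_\theta\oplus0$ as we wish.
Extend $E$ to $\CC^m$ by a fixed outcome. Since the loss is bounded, the remaining error can be made at most $\delta/2$.
\qed

\vspace{0.4cm}

The order $S^{-2/d}$ is already reached after polynomially many rolls.

\head{Corollary 2.}
There is a constant $C$, depending only on $\Delta$, such that for every $S\ge2$ some machine of dimension $S$
has mean squared error at most $CS^{-2/d}$ for all $\theta\in\Delta$ and all $N\ge S^C$.
\qed

\head{Proof.}
We may assume that $S$ is large. Here and later, a machine may leave some of its dimensions unused.
Take $n=1$ and $r=2d$, so that $m$ is a constant.
Let $c_1,\ldots,c_J$ be the centres of the cubes that meet $\Delta$ in a grid of mesh $h$.
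We can choose $h$ of order $S^{-1/d}$ with $J+m\le S$.
Put $P_j:=(1+|\theta-c_j|^2/h^2)^d$, and let the $j$-th basis vector give the estimate $c_j$.
The nearest centre shows that $\sum_j\Gamma_j^{-1}$ is bounded below by a positive constant.
Since $4d-2>d$, summation over the grid gives $\sum_j|\theta-c_j|^2\Gamma_j^{-1}=\mathrm{O}(h^2)$.
Now apply Theorem 1 with $\delta=h^2$, noting that $\Lambda/\delta$ is at most a fixed power of $S$.
\qed

\vspace{0.4cm}

Two lemmas, both established in the appendix, lead to Theorem 1.
The first provides the shared auxiliary space.

\head{Lemma 1.}
There is an $m\times m$ matrix $G(\theta)=H(\theta)-\ii\Pi_0$, depending only on $n$, $r$ and $d$, such that
$H(\theta)$ is Hermitian and affine in $\theta$, $\Pi_0$ is a fixed orthogonal projection, and $G(\theta)$ is invertible for all $\theta\in\RR^d$.
Moreover, there are constant $m\times n$ matrices $V_j$ with $\|V_j\|\le\Lambda$ and
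\begin{align}
V_l^\dagger G(\theta)^{-1}V_j=\ii\,P_l(\theta)^\dagger P_j(\theta)\qquad(1\le j,l\le J).
\label{transfer}
\end{align}
\qed

\vspace{0.4cm}

Let $V:=(V_1,\ldots,V_J)$ and $T:=\bigoplus_j jI_n$.
For $0<g\le1/2$, define on $\CC^{Jn}\oplus\CC^m$
\[
A(\theta):=\begin{pmatrix}gT&gV^\dagger\\ gV&G(\theta)\end{pmatrix}-\ii g^2I.
\]
This matrix is affine in $\theta$.
Let $\iota_j$ be the isometry from $\CC^n$ onto the $j$-th block of $\CC^{Jn}\subset\CC^{Jn}\oplus\CC^m$.
From now on, $M\ge1$ denotes quantities of the form $C\Lambda^C$, with $C$ depending only on $n$, $r$ and $\Delta$.
Its value may change from line to line, but it never depends on $g$, $t$ or $\theta$.

The second lemma says that the blocks decay separately when $g$ is small.

\head{Lemma 2.}
For all $\theta\in\Delta$ and $t\ge0$ we have $\|e^{-\ii tA(\theta)}\|\le e^{-g^2t}$, and for every $j$,
\[
\bigl\|e^{-\ii tA(\theta)}\iota_j-e^{-\ii gjt}\,\iota_j\,e^{-g^2t\,\Gamma_j(\theta)}\bigr\|\le M(g+g^3t)\,e^{-g^2t}.
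\]
\qed

\head{Proof of Theorem 1.}
Put $\eta:=g^3$, $\Pi:=\sum_j\iota_j\iota_j^\dagger$ and $\sigma:=\Pi/(Jn)$. Define
\[
K_x:=e^{-\ii\eta A(v_x)},\qquad
\Phi_x(\rho):=K_x\rho K_x^\dagger+\tr\{(I-K_x^\dagger K_x)\rho\}\,\sigma.
\]
Lemma 2 gives $K_x^\dagger K_x\le\beta I$ with $\beta:=e^{-2g^2\eta}<1$.
Hence $\Phi_x$ is a channel. It either applies $K_x$ or resets the memory to $\sigma$.

We first find the stationary state. Let
\[
\cN_\theta(\rho):=\sum_xp_xK_x\rho K_x^\dagger,
\qquad
Y:=\sum_{l\ge0}\cN_\theta^{\,l}(\Pi).
\]
The series converges to a positive semidefinite matrix, and
\begin{align}
\|\eta Y\|_1\le\frac{\eta Jn}{1-\beta}\le\frac{Jn}{g^2}.
\label{Ybound}
\end{align}
Since $Y-\cN_\theta(Y)=\Pi$, we have $\Phi_\theta(Y)=\cN_\theta(Y)+(\tr\Pi)\sigma=Y$.

The map $\rho\mapsto\Phi_\theta(\rho)-(1-\beta)(\tr\rho)\sigma$ is positive and multiplies traces by $\beta$.
It therefore multiplies the trace norm of a Hermitian matrix by at most $\beta$.
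It agrees with $\Phi_\theta$ on matrices of trace zero, so
\begin{align}
\bigl\|\Phi_\theta^N(\rho_0)-Y/\tr Y\bigr\|_1\le2e^{-2g^5N}.
\label{mixing}
\end{align}

Next we pass to continuous time. Write $A=A(\theta)$ and $\cL(\rho):=\ii(A\rho-\rho A^\dagger)$.
By Lemma 2, $\cL$ has the inverse
\[
\cL^{-1}(\rho)=\int_0^\infty e^{-\ii tA}\rho\,e^{\ii tA^\dagger}\dd t,
\]
whose norm, with respect to the trace norm, is at most $1/(2g^2)$.
Because $A$ is affine, $\sum_xp_xA(v_x)=A(\theta)$.
Expanding $K_x$ to first order in $\eta$ therefore shows that $\cL_\eta:=(\mathrm{id}-\cN_\theta)/\eta$ satisfies $\|\cL_\eta-\cL\|\le M\eta$.

Put $X:=\cL^{-1}(\Pi)$. From $\cL_\eta(\eta Y)=\Pi$ we get $X-\eta Y=\cL^{-1}(\cL_\eta-\cL)(\eta Y)$.
Together with \eqref{Ybound}, this yields
\begin{align}
2g^2\|X-\eta Y\|_1\le M\eta/g^2=Mg.
\label{discrete}
\end{align}

Finally,
\[
X=\sum_j\int_0^\infty(e^{-\ii tA}\iota_j)(e^{-\ii tA}\iota_j)^\dagger\dd t
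\qquad\text{and}\qquad
2g^2\int_0^\infty e^{-2g^2t\,\Gamma_j}\dd t=\Gamma_j^{-1}.
\]
Lemma 2 thus gives
\begin{align}
\bigl\|2g^2X-\Gamma^{-1}\oplus0\bigr\|_1\le Mg^2\int_0^\infty(g+g^3t)e^{-2g^2t}\dd t\le Mg.
\label{weak}
\end{align}
Since $\tr\Gamma^{-1}\ge1/M$, the bounds \eqref{discrete} and \eqref{weak} imply
\[
\left\|\frac{Y}{\tr Y}-\frac{\Gamma^{-1}}{\tr\Gamma^{-1}}\oplus0\right\|_1\le Mg.
\]
With this last value of $M$, take $g:=\delta/(2M)$.
The right side of \eqref{mixing} is at most $\delta/2$ once $N\ge g^{-5}\log(4/\delta)$, and the theorem follows.
\qed

\section{Bayes and minimax risks}

Whatever its channels, a machine $\cM$ with measurement $E$ satisfies
\begin{align}
R(\theta,\cM)\ge f_E(\theta)\qquad(\theta\in\Delta).
\label{basic}
\end{align}
Corollary 1 nearly reverses this inequality when $E$ is a direct sum of small blocks.
It remains to see that such measurements are asymptotically as good as any others.
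We treat the Bayes risk first, where blocks of dimension one suffice, and then the minimax risk.

Zador's theorem \citep[Theorem 6.2]{GL00} states that, if $\pi$ is compactly supported and has density $\varphi$, then
\begin{align}
\lim_{S\to\infty}S^{2/d}D_S(\pi)=z_d\Bigl(\int\varphi(\theta)^{d/(d+2)}\dd\theta\Bigr)^{(d+2)/d}.
\label{zador}
\end{align}
The constant $z_d$ is positive and depends only on $d$. Its first values are $z_1=1/12$ and $z_2=5/(18\sqrt3)$.

\head{Theorem 2.}
Let $q$ be a positive integer and $m:=2\binom{2q+d}{d}$.
For every prior $\pi$ on $\Delta$ and every $S>m$,
\begin{align}
D_S(\pi)\le R_S(\pi)\le S^{1/(2q)}D_{S-m}(\pi).
\label{bayes}
\end{align}
If $\pi$ has a density, then \eqref{main-bayes} holds, and $S^{2/d}R_S(\pi)$ converges to the right side of \eqref{zador}.
\qed

\vspace{0.4cm}

The next four lemmas concern storage only. Their proofs are deferred to the appendix.

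\head{Lemma 3.}
For every prior $\pi$ on $\Delta$ and every measurement $E$ of dimension $S$, we have $\int f_E\,\dd\pi\ge D_S(\pi)$.
\qed

\head{Lemma 4.}
For every compact convex set $\Omega\subset\RR^d$ of positive volume,
\[
\liminf_{n\to\infty}n^{2/d}s_n(\Omega)\ge\kappa_d|\Omega|^{2/d}.
\]
\qed

\head{Lemma 5.}
If $d=1$, then $s_n([0,1])=1/(4n^2)$ for every $n$.
\qed

\head{Lemma 6.}
If $\Omega$ is the closed unit disc in $\RR^2$, then $\limsup_{n\to\infty}n\,s_n(\Omega)\le1$.
\qed

\head{Proof of Theorem 2.}
The first inequality in \eqref{bayes} follows from \eqref{basic} and Lemma 3.
For the second, take any points $c_1,\ldots,c_{S-m}$, and let $E_j$ be the measurement of dimension one with outcome $c_j$.
Their direct sum has $f_E(\theta)=\min_j|\theta-c_j|^2$.
Apply Corollary 1, integrate with respect to $\pi$, let $\delta\to0$, and minimize over the points.

With $q:=\lceil(\log S)^2\rceil$ we have $S^{1/(2q)}\to1$ and $m=\mathrm{o}(S)$.
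The remaining assertions then follow from \eqref{zador}.
\qed

\vspace{0.4cm}

We turn to the minimax risk.

\head{Theorem 3.}
For every $d\ge1$,
\[
\lim_{S\to\infty}S^{2/d}R_S^*=\lim_{S\to\infty}S^{2/d}s_S(\Delta)=\kappa_d|\Delta|^{2/d}.
\]
The constants satisfy $z_d\le\kappa_d<\infty$, $\kappa_1=1/4$ and $\kappa_2\le1/\pi$.
For a coin,
\begin{align}
1\le4S^2R_S^*\le1+\mathrm{O}\bigl(\sqrt{(\log S)/S}\bigr).
\label{coin}
\end{align}
\qed

\head{Proof.}
By \eqref{basic}, $R_S^*\ge s_S(\Delta)$.
Lemma 4 gives $\liminf S^{2/d}s_S(\Delta)\ge\kappa_d|\Delta|^{2/d}$.

For the upper bound, fix $\eps>0$.
Choose $n$ and a measurement $E_0$ of dimension $n$ such that $f_{E_0}\le(\kappa_d+\eps)n^{-2/d}$ on $[0,1]^d$.
Consider a grid of mesh
\[
h:=(1+\eps)(n|\Delta|/S)^{1/d}.
\]
The number $J$ of its cubes that meet $\Delta$ satisfies $Jn=\{(1+\eps)^{-d}+\mathrm{o}(1)\}S$.
Carry the outcomes of $E_0$ to each of these cubes by scaling and translation, and let $E$ be the direct sum of the $J$ copies.
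By \eqref{sum}, $f_E\le h^2(\kappa_d+\eps)n^{-2/d}$ on $\Delta$.
For $q:=\lceil(\log S)^2\rceil$ and large $S$, the machine of Corollary 1 has dimension at most $S$.
Hence
\[
\limsup_{S\to\infty}S^{2/d}R_S^*\le(1+\eps)^2(\kappa_d+\eps)|\Delta|^{2/d}.
\]
Letting $\eps\to0$ proves that both limits have the stated value.

Clearly $\kappa_d\le s_1([0,1]^d)<\infty$.
The minimax risk is at least the Bayes risk of the uniform prior, so Theorem 2 gives $\kappa_d\ge z_d$.
Lemma 5 gives $\kappa_1=1/4$.
Lemmas 4 and 6, applied to the unit disc, give $\kappa_2\le1/\pi$.

For a coin, the first inequality in \eqref{coin} comes from \eqref{basic} and Lemma 5.
Corollary 1, applied to the midpoints of $S-4q-2$ equal subintervals of $[0,1]$, gives
\[
R_S^*\le\frac{S^{1/(2q)}}{4(S-4q-2)^2}.
\]
The choice $q:=\lceil\sqrt{S\log S}\rceil$ completes the proof.
\qed

\section{Discussion}

For a coin, the results give a quadratic saving in the size of the memory.
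A root mean squared error $\eps$ requires a number of classical states of order $\eps^{-2}$ \citep{LR86}.
A quantum memory of dimension $(1+\mathrm{o}(1))/(2\eps)$ suffices, and no smaller constant is possible.
The machines used for this case and for Theorem 2 are read simply by measuring in the standard basis.

For a three-sided die there is a further gain.
Suppose that a classical memory with $S$ states is set by someone who knows $\theta$, and let $c_j$ be its mean output in state $j$.
Its risk is at least $\min_j|\theta-c_j|^2$.
By the theorem of \citet{Ker39}, covering $\Delta$ by discs of radius $\eps\to0$ takes $(2/(3\sqrt3)+\mathrm{o}(1))|\Delta|\eps^{-2}$ discs.
The maximum risk of the classical memory is therefore at least $(0.384\ldots+\mathrm{o}(1))|\Delta|/S$.
The quantum machine sees only the rolls, and its maximum risk is at most $(0.318\ldots+\mathrm{o}(1))|\Delta|/S$.

The proof of Theorem 1 uses only that the samples are independent and bounded and that $A$ is affine.
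The upper bounds therefore hold for the mean of an arbitrary distribution on a convex body.
They also hold when the samples are copies of an unknown finite-dimensional quantum state and
$\theta_i$ is the mean of an observable $O_i$.
In that case write $A(\theta)=A_0+\sum_i\theta_iA_i$, replace $K_x$ by
$\exp\{-\ii\eta(I\otimes A_0+\sum_iO_i\otimes A_i)\}$, and discard each copy after it has interacted with the memory,
as in \citet{LMR14}.

Two questions are not settled here.
First, for $d\ge2$ the constant $\kappa_d$ is identified with a storage constant but is not evaluated.
For $d=2$ we know only that $5/(18\sqrt3)\le\kappa_2\le1/\pi$.
Second, the exponent in Corollary 2 has not been optimized.
We do not know the least number of rolls with which a memory of optimal size can reach the optimal risk.

\appendix
\section{Proofs of lemmas}

\noindent
Proof of Lemma 1.
Let $W$ be the complex space with an orthonormal basis $e_\alpha$ indexed by the multi-indices $\alpha$ with $|\alpha|\le r$.
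Its dimension is $\binom{r+d}{d}$.
For $\alpha\ne0$, let $i(\alpha)$ be the first coordinate at which $\alpha$ is positive,
and let $\alpha^-$ be obtained by lowering that coordinate by one.
Define an operator $Z_0(\theta)$ on $W$ by
\[
(Z_0u)_0:=u_0,\qquad(Z_0u)_\alpha:=u_\alpha-\theta_{i(\alpha)}u_{\alpha^-}\quad(\alpha\ne0).
\]
It is affine in $\theta$ and triangular with unit diagonal.
The vector $w:=\sum_\alpha\theta^\alpha e_\alpha$ satisfies $Z_0w=e_0$.

Put $Z:=Z_0\otimes I_n$ and $B:=e_0e_0^\dagger\otimes I_n$.
On the direct sum of two copies of $W\otimes\CC^n$, let
\[
G:=\begin{pmatrix}0&Z^\dagger\\ Z&-\ii B\end{pmatrix}.
\]
This matrix has the required form, with $\Pi_0=0\oplus B$, and it is invertible because $Z$ is.
The equation $G(u,u')=(\xi,0)$ gives $u'=(Z^\dagger)^{-1}\xi$ and $u=\ii Z^{-1}Bu'$.
So the upper left block of $G^{-1}$ is
\[
\ii Z^{-1}B(Z^\dagger)^{-1}=\ii\,ww^\dagger\otimes I_n.
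\]
For $\zeta\in\CC^n$ define $V_j\zeta:=(\sum_\alpha e_\alpha\otimes P_{j,\alpha}\zeta,\ 0)$. Then $\|V_j\|\le\Lambda$.
Since $\theta$ is real, $w^\dagger\otimes I_n$ maps the first component of $V_j\zeta$ to $P_j(\theta)\zeta$.
This proves \eqref{transfer}.
\qed

\head{Proof of Lemma 2.}
The matrix $A$ is a Hermitian matrix minus $\ii\{(0\oplus\Pi_0)+g^2I\}$.
Every solution of $\psi'=-\ii A\psi$ therefore satisfies $(\|\psi\|^2)'\le-2g^2\|\psi\|^2$, which is the first assertion.

Fix $j$ and put $F:=gjI_n-\ii g^2\Gamma_j$.
We look for an approximate solution of $AU=UF$ of the form
\[
U=\begin{pmatrix}\iota_j+g\chi\\ g\phi+g^2\phi_2\end{pmatrix},
\]
where $\iota_j$ is regarded as a map into $\CC^{Jn}$.
The terms $-\ii g^2I$ in $A$ and in $F$ cancel. The upper and lower components of $AU-UF$ are
\begin{gather*}
g^2\bigl\{(T-jI)\chi+V^\dagger\phi+\ii\,\iota_jP_j^\dagger P_j\bigr\}+\mathrm{O}(g^3),\\
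g\{V_j+G\phi\}+g^2\{V\chi+G\phi_2-j\phi\}+\mathrm{O}(g^3).
\end{gather*}
Choose $\phi:=-G^{-1}V_j$. By \eqref{transfer}, the $l$-th block of $V^\dagger\phi$ is $-\ii P_l^\dagger P_j$.
All three expressions in braces vanish if the blocks of $\chi$ and the matrix $\phi_2$ are
\[
\chi_j:=0,\qquad\chi_l:=\frac{\ii P_l^\dagger P_j}{l-j}\quad(l\ne j),\qquad\phi_2:=G^{-1}(j\phi-V\chi).
\]
The matrix $G^{-1}$ is bounded on $\Delta$ by a constant depending only on $n$, $r$ and $\Delta$.
Hence $\|U-\iota_j\|\le Mg$ and $\|AU-UF\|\le Mg^3$.

We have $e^{-\ii tF}=e^{-\ii gjt}e^{-g^2t\,\Gamma_j}$, whose norm is at most $e^{-g^2t}$.
The identity
\[
e^{-\ii tA}U-Ue^{-\ii tF}=-\ii\int_0^te^{-\ii(t-u)A}(AU-UF)e^{-\ii uF}\dd u
\]
shows that the left side has norm at most $Mg^3te^{-g^2t}$.
Replacing $U$ by $\iota_j$ changes it by at most $Mge^{-g^2t}$.
\qed

\head{Proof of Lemma 3.}
The theorem of \citet{FW15} is as follows.
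Let $\rho_u$ be finitely many states on $\CC^S$, and let $E_y$ be finitely many positive semidefinite $S\times S$ matrices with sum $I$.
Then the transition probabilities $\tr(\rho_uE_y)$ from $u$ to $y$ are a convex combination
of transition probabilities each of which uses at most $S$ values of $y$.

Take measurable maps $\theta\mapsto\bar\theta$ on $\Delta$ and $y\mapsto\bar y$ on the support of $E$
that have finite ranges and move no point by more than $\eps\le1$.
Let $\bar E$ be the image of $E$ under the second map.
All points involved lie in a bounded set, so $f_E(\theta)\ge f_{\bar E}(\bar\theta)-C\eps$ with $C$ independent of $\eps$.
For each value of $\bar\theta$, choose a state that attains $f_{\bar E}(\bar\theta)$.
The theorem provides weights $\omega_l\ge0$ with sum one and sets $Y_l$ of at most $S$ points such that
\[
\int f_{\bar E}(\bar\theta)\,\pi(\dd\theta)\ge\sum_l\omega_l\int\min_{y\in Y_l}|y-\bar\theta|^2\,\pi(\dd\theta)\ge D_S(\pi)-C\eps.
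\]
Now let $\eps\to0$.
\qed

\head{Proof of Lemma 4.}
For a bounded set $\Omega'$, let $\nu(\Omega')$ be the least dimension of a measurement with $f_E\le1$ on $\Omega'$.
The function $\nu$ is finite, monotone and invariant under translation. It is subadditive by \eqref{sum}.
Put
\[
\gamma:=\inf_{L>0}L^{-d}\nu([0,L]^d).
\]
Scaling the outcomes gives $s_n(t\Omega')=t^2s_n(\Omega')$.
If $\nu([0,L]^d)=n$, it follows that $\kappa_d\le n^{2/d}L^{-2}$. Hence $\kappa_d\le\gamma^{2/d}$.

Let $c$ be any number larger than $\liminf n^{2/d}s_n(\Omega)/|\Omega|^{2/d}$.
For infinitely many $n$, the number $t:=c^{-1/2}(n/|\Omega|)^{1/d}$ satisfies $s_n(t\Omega)<1$, and so
\[
\nu(t\Omega)\le n=c^{d/2}t^d|\Omega|.
\]
After a translation, $\Omega\subset[0,b]^d$ for some $b$.
For fixed $L$ and $t\to\infty$, the set $[0,tb]^d\setminus t\Omega$ can be covered by
$(b^d-|\Omega|+\mathrm{o}(1))(t/L)^d$ translates of $[0,L]^d$.
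We apply subadditivity to $[0,tb]^d$, divide by $t^d$, and pass to the limit along the above values of $n$. This gives
\[
\gamma b^d\le c^{d/2}|\Omega|+(b^d-|\Omega|)\,L^{-d}\nu([0,L]^d).
\]
Taking the infimum over $L$ yields $\gamma\le c^{d/2}$, and thus $\kappa_d\le c$.
\qed

\head{Proof of Lemma 5.}
The midpoints of $n$ equal subintervals give $s_n([0,1])\le1/(4n^2)$.
Conversely, let $E$ have dimension $n$, and put $B:=\int yE(\dd y)$. Then
\[
Q_E(\theta)-(B-\theta I)^2=\int(yI-B)\,E(\dd y)\,(yI-B)\ge0.
\]
So $f_E(\theta)$ is at least the squared distance from $\theta$ to the spectrum of the Hermitian matrix $B$.
The spectrum has at most $n$ points, and some $\theta\in[0,1]$ is at distance at least $1/(2n)$ from all of them.
\qed

\head{Proof of Lemma 6.}
We use truncated coherent states and the heterodyne measurement, in the representation of \citet{Bar61}.
Identify $\RR^2$ with $\CC$.
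Let $\mathcal H_n$ be the space of polynomials in $y$ of degree less than $n$, with the norm of
$L^2(\CC,\pi^{-1}e^{-|y|^2}\dd y)$.
The monomials are orthogonal, and $\|y^l\|^2=l!$.
Let $E$ assign to each Borel set the compression to $\mathcal H_n$ of multiplication by its indicator.
The outcomes of $E$ are unbounded, but projecting them onto a disc centred at zero can only reduce the loss for parameters in that disc.

On polynomials, differentiation is the adjoint of multiplication by $y$, and their commutator is the identity.
Hence, for $\psi\in\mathcal H_n$ and $z\in\CC$,
\[
\langle\psi,Q_E(z)\psi\rangle=\|(y-z)\psi\|^2=\|\psi\|^2+\|\psi'-\bar z\psi\|^2.
\]
Take $\psi(y):=\sum_{l<n}(\bar zy)^l/l!$ and put $a_l:=|z|^{2l}/l!$. This gives
\[
f_E(z)\le1+\frac{|z|^2a_{n-1}}{\sum_{l<n}a_l}.
\]
Fix $\eps\in(0,1/2)$ and suppose that $|z|^2\le(1-2\eps)n$.
For $l\ge(1-\eps)n$ we have $a_l\le a_{l-1}(1-2\eps)/(1-\eps)$.
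The fraction above therefore tends to zero, uniformly on this disc.
Scaling to the unit disc gives $\limsup n\,s_n(\Omega)\le1/(1-2\eps)$, and $\eps$ is arbitrary.
\qed

\end{document}
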